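\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\Om}{\Omega}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Hdr}{H_{\mathrm{dR}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}

\title{Linear Projections and the Computation of\\ de Rham Cohomology in Parallel Polynomial Time}
\author{Claude}
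\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scheiblechner proved that one can decide in parallel polynomial time whether a
complex projective variety $X$ is smooth and, if it is, compute its algebraic
de Rham cohomology. We give a short and elementary proof. For equations of
degree at most $d$ on $\proj^n$, it also lowers the sequential time from
$d^{\Oh(n^4)}$ to $d^{\Oh(n^2)}$. The necessary degree bound comes from
Lagrange interpolation on the fibres of a linear projection, which shows that
the sheaves $\Om_X^p$ have Castelnuovo-Mumford regularity at most
$(2\dim X-1)\deg X+2$. The algorithm works on the standard coordinate charts,
never decomposes $X$, and consists of linear algebra only.
\end{abstract}

\noindent{\bf Mathematics Subject Classification} 68Q25, 14Q20, 14F40, 68W30

\section{Introduction}

Which topological invariants of an algebraic set can be found in single
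exponential time? Over the reals, Basu~\cite{Bas} achieved this for the first
$\ell$ Betti numbers, with $\ell$ fixed. For a smooth complex variety,
Grothendieck's comparison theorem~\cite{Gro} turns the question into one about
algebraic differential forms. The $\mathcal D$-module algorithms of Oaku and
Takayama~\cite{OT} and of Walther~\cite{Wal} take this route, without a
complexity analysis. B\"urgisser and Scheiblechner~\cite{BS} computed the zeroth
cohomology in parallel polynomial time, and Scheiblechner~\cite{Sch} did so for
the entire cohomology of a smooth projective variety.

We know of no other proof of the latter theorem. Later work on related questions
includes degree bounds for the cohomology of smooth affine varieties~\cite{Sch2}
and algorithms in the counting hierarchy for equidimensional
components~\cite{AGOS}.

\subsection{Main Result}

We prove the following. With $d^{\Oh(n^4)}$ in place of $d^{\Oh(n^2)}$, it is
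\cite[Theorem~1.1]{Sch}.

\begin{theorem}\label{thm:main}
There is an algorithm with parallel time $(n\log d)^{\Oh(1)}$ and sequential time
$d^{\Oh(n^2)}$ for the following task. The input consists of homogeneous
$f_1,\ldots,f_r\in\C[X_0,\ldots,X_n]$ of degree at most $d$. The algorithm
decides whether their zero set $X\subseteq\proj^n$ is smooth, and in that case
it returns a basis of $\Hdr^\bullet(X)$.
\end{theorem}

The equations need not generate a radical ideal, and $X$ may have components of
different dimensions. As in~\cite{Sch}, the basis consists of \v Cech-de Rham
cocycles, written out as rational differential forms whose denominators are
products of linear forms. The model of computation and the conventions on $d$
and $r$ are in \S\ref{ss:model}.

We keep Scheiblechner's plan, which is to bound the pole orders in a
\v Cech-de Rham complex and then apply linear algebra. Each of its steps is
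carried out differently.
\begin{enumerate}
\item The degree bounds of~\cite{Sch} rest on the vanishing theorem of Bertram,
Ein and Lazarsfeld~\cite{BEL} and on regularity estimates for tensor and
exterior powers. We use one interpolation identity and a Koszul complex
(\S\ref{se:reg}).
\item In~\cite{Sch} the finite complex is compared with the full one along the
exterior derivative. That requires normal crossings, holomorphic forms, GAGA,
and a search for generic hyperplanes by quantifier elimination. We compare along
the \v Cech differential, which requires none of these (\S\ref{se:patch}).
\item In place of Sz\'ant\'o's regular chains~\cite{Sza}, we compute the
vanishing ideal from finite grids of points (\S\ref{se:ideal}).
\item One space of polynomial differential forms detects both the singular
points of $X$ and the forms restricting to zero on $X$. No equidimensional
decomposition is needed (\S\ref{se:smooth}).
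\end{enumerate}
No result of~\cite{Sch} is used. The facts we quote are classical and are stated
where they are needed.

The third step combines known devices. Reaching all components through isolated
points of linear sections is standard in elimination theory; see~\cite{GH}, and
\cite{AO} for recovering an ideal from its sections. Lemma~\ref{lem:grid} is a
variant of Canny's generalized characteristic polynomial~\cite{Can}. It uses an
algebraic dependence of Perron type, as Jelonek~\cite{Jel} does for the
Nullstellensatz. Adjoining squarefree univariate polynomials to make an ideal
radical is due to Seidenberg~\cite{Sei}.

\subsection{Castelnuovo-Mumford Regularity}

Project an irreducible smooth variety $X$ finitely onto $\proj^m$, and let $F$ be
the characteristic polynomial of a further coordinate $y$. Our key observation
is that multiplication by $F'(y)$ on the differential forms of $X$ factors
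through differential forms on $\proj^m$. It therefore kills the higher
cohomology of all positive twists of $\Om_X^p$. As the projection varies, the
polynomials $F'(y)$ have no common zero on $X$, and this forces the cohomology to
vanish beyond an explicit twist.

The factorization is the analogue for differential forms of the classical fact
that $F'(y)$ lies in the conductor. Projections were used by Mumford~\cite{Mum}
to produce equations for $X$, and by Bayer and Mumford~\cite{BM} to bound the
regularity of its ideal. The open sets $F'(y)\ne0$ also appear in~\cite{Sch2}.
The passage from annihilators to vanishing is known from the work of Nagel and
Schenzel~\cite{NS} and others. Closest to our argument is Chardin~\cite{Cha}, who
bounds the regularity of coordinate rings in this way without Kodaira vanishing.
The two Koszul arguments in \S\ref{se:reg} and \S\ref{se:patch} are sheaf
versions of his Lemmas~2.0 and~2.2. We include their short proofs.

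\section{Preliminaries}

\subsection{Basic Notations}\label{ss:basics}

Let $S=\C[X_0,\ldots,X_n]$. A subscript $k$ denotes the homogeneous part of
degree $k$, and $\mZ(\cdot)$ denotes a zero set. A variety $X\subseteq\proj^n$ is
closed and reduced, but possibly reducible, and $I\subseteq S$ is its vanishing
ideal. Its degree is the sum of the degrees of all its irreducible components.
We use two standard bounds.
\begin{itemize}
\item \emph{B\'ezout's inequality}~\cite{Hei}. For homogeneous $u$ of positive
degree, $\deg(X\cap\mZ(u))\le\deg X\cdot\deg u$. A variety defined in degree at
most $d$ has degree at most $d^n$.
\item \emph{The Macaulay bound}~\cite{Laz}. Homogeneous polynomials of degree at
most $E$ have no common zero in $\proj^n$ iff the ideal they generate contains
$S_{(n+1)E}$.
\end{itemize}

Let $\hat X\subseteq\C^{n+1}\setminus\{0\}$ be the cone over $X$. We use the same
letter for a point of $\hat X$ and for its image in $X$. The conormal space at
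$x\in\hat X$ is $C_x=\{\ud_xu\mid u\in I\}$, the annihilator of $T_x\hat X$. Every
component $Z$ of $X$ through $x$ satisfies
\begin{equation}\label{eq:jac}
\dim C_x\le\codim Z.
\end{equation}
The point $x$ is smooth iff equality holds for some such $Z$, and then $Z$ is the
only component through $x$.

\subsection{Differential Forms and Cohomology}\label{ss:forms}

Let $\Lambda=\bigoplus_p\Lambda^p$ be the algebra of polynomial differential
forms on $\C^{n+1}$, graded by $\deg X_i=\deg\ud X_i=1$. Let
$M^p\subseteq\Lambda^p$ be the kernel of contraction with the Euler field
$\sum_iX_i\,\partial/\partial X_i$. For $k\ge1$, Bott's formula~\cite{Bot} gives
\begin{equation}\label{eq:bott}
H^0(\proj^n,\Om^p_{\proj^n}(k))=M^p_k,\qquad
H^q(\proj^n,\Om^p_{\proj^n}(k))=0\quad\text{for } q>0.
\end{equation}
For smooth $X$, let $N^p_k$ be the kernel of the restriction map
$M^p_k\to H^0(X,\Om_X^p(k))$. It consists of the forms in $M_k^p$ whose pullback
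to the manifold $\hat X$ is zero.

The de Rham cohomology $\Hdr^\bullet(X)$ is the hypercohomology of
$\Om^\bullet_X$. Concretely, for $J\subseteq\{0,\ldots,n\}$ put
$X_J=\prod_{j\in J}X_j$ and $U_J=X\setminus\mZ(X_J)$. Then $\Hdr^\bullet(X)$ is
the cohomology of the total complex of
\[
C^{p,q}=\bigoplus_{|J|=q+1}\Om_X^p(U_J),\qquad p,q\ge0,
\]
with the exterior derivative $\ud$ and the \v Cech differential $\delta$.

If $h_1,\ldots,h_\nu\in S_a$ have no common zero on $X$, and $\mF$ is a coherent
sheaf on $X$, then the Koszul complex
\begin{equation}\label{eq:koszul}
0\to\mF(k-\nu a)\to\cdots\to\mF(k-2a)^{\binom{\nu}{2}}\to\mF(k-a)^{\nu}
\xrightarrow{(h_i)}\mF(k)\to0
\end{equation}
is exact, because locally one of the $h_i$ is invertible.

Finally, a finite surjective morphism $\pi\colon Z\to Y$ of smooth irreducible
varieties has an $\Oh_Y$-linear \emph{trace}
$\Tr\colon\pi_*\Om_Z^p\to\Om_Y^p$; see~\cite{Gri}. Off the branch locus,
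$\Tr\omega$ is the sum of the pullbacks of $\omega$ under the local inverses of
$\pi$. We recall why this rational form has no poles. Over a general point of the
branch divisor, $\pi$ is locally $(w_1,w_2,\ldots)\mapsto(w_1^b,w_2,\ldots)$.
Summing over the $b$-th roots of unity keeps only the terms in which $w_1$ occurs
as $(w_1^b)^j$ or as $(w_1^b)^j\,\ud(w_1^b)$ with $j\ge0$. These are holomorphic
on $Y$.

\subsection{Linear Projections}

\begin{lemma}\label{lem:proj}
Let $Z\subseteq\proj^n$ be irreducible of dimension $c$ and degree $\mu$, and let
$x\in\proj^n$ be any point that is not a singular point of $Z$. There are linear
forms $z_0,\ldots,z_c$ defining a finite morphism $\pi\colon Z\to\proj^c$ of
degree $\mu$ with the following property. Let $y$ be a general linear form, and
let $F(T)$ be its characteristic polynomial in the extension
$\C[z_0,\ldots,z_c]\subseteq S/I(Z)$. Then $F(y)\in I(Z)_\mu$ and
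$F'(y)\in S_{\mu-1}$. If $x\notin Z$, then $F(y)$ is nonzero at $x$. If $x\in Z$,
then $F'(y)$ is nonzero at $x$.
\end{lemma}

\begin{proof}
A general hyperplane through $x$ is general away from $x$. So by Bertini's
theorem, a general linear space $L=\mZ(z_1,\ldots,z_c)$ through $x$ meets $Z$
transversally away from $x$. If $x\in Z$, the same holds at the smooth point $x$.
Thus $Z\cap L$ consists of $\mu$ distinct points. Choose $z_0$ nonzero on the
finite set $(Z\cap L)\cup\{x\}$, and $y$ such that $y/z_0$ is injective on this
set.

The $z_i$ have no common zero on $Z$, so $\pi$ is finite of degree $\mu$. Since
$\C[z_0,\ldots,z_c]$ is normal, it contains the coefficients of $F$. The
polynomial $F$ is homogeneous of degree $\mu$ in $z_0,\ldots,z_c,T$, it is monic
in $T$, and $F(y)$ vanishes on $Z$. At $z=(1,0,\ldots,0)$ its roots are therefore
the $\mu$ distinct values of $y/z_0$ on $Z\cap L$. The value of $y/z_0$ at $x$ is
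a simple root if $x\in Z$, and is not a root otherwise.
\end{proof}

\begin{corollary}[Mumford~\cite{Mum}]\label{cor:eq}
Let $X\subseteq\proj^n$ be a variety and $D\ge\deg X$.
\begin{enumerate}
\item[(i)] If $x\notin X$, then some element of $I_D$ is nonzero at $x$.
\item[(ii)] If $x\in\hat X$ is smooth, then $C_x=\{\ud_xu\mid u\in I_D\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), multiply the polynomials $F(y)$ of all components, and raise the degree
with a linear form that is nonzero at $x$.

For (ii), apply the lemma to the component $Z$ through $x$. Modulo
$\ud z_0,\ldots,\ud z_c$, the differential of $F(y)$ at $x$ is a nonzero multiple
of $\ud y$. So $n-c$ general choices of $y$ give independent differentials. By
(i) there is $g\in S_{D-\mu}$ that vanishes on the other components and not at
$x$. The differentials of the polynomials $gF(y)\in I_D$ then span $C_x$.
\end{proof}

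\subsection{Computational Model and Linear Algebra}\label{ss:model}

The model is that of~\cite{Sch}: uniform families of algebraic circuits over
$\C$ with equality tests~\cite{Gat}. Sequential time is size, and parallel time
is depth. We assume $d\ge2$ and $n\ge1$, and call a computation \emph{feasible}
if it has size $d^{\Oh(n^2)}$ and depth $(n\log d)^{\Oh(1)}$.

For matrices with at most $\nu$ rows and columns, one can compute ranks, kernels
and images, and extend independent vectors to a basis, in size $\nu^{\Oh(1)}$ and
depth $(\log\nu)^{\Oh(1)}$. The same holds for greatest common divisors of
univariate polynomials of degree at most $\nu$~\cite{Ber,Mul,BGH}. Sums,
intersections and preimages of subspaces reduce to these operations. Now
\[
\dim\Lambda_k\le2^{n+1}(k+1)^n=d^{\Oh(n^2)}\qquad\text{for } k=d^{\Oh(n)}.
\]
So linear algebra on polynomials and differential forms of degree $d^{\Oh(n)}$ is
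feasible, and so is computing products and powers within this degree.

We first replace each $f_j$ by the polynomials $X_i^{d-\deg f_j}f_j$,
$0\le i\le n$, and then pass to a basis of the span of all of them. This does not
change $X$. From now on, all $f_j$ have degree $d$, and $r\le(d+1)^n$. This step
has size $(rd^n)^{\Oh(1)}$ and depth $(n\log d+\log r)^{\Oh(1)}$. It is the only
place where the original number $r$ matters, and like~\cite{Sch} we suppress $r$
in the stated bounds.

\section{Castelnuovo-Mumford Regularity}\label{se:reg}

In this section and the next, $X\subseteq\proj^n$ is a nonempty smooth variety of
dimension $m$, and $D\ge\deg X$ is an integer. Our goal is the following bound.

\begin{theorem}\label{thm:reg}
For every $p\ge0$:
\begin{enumerate}
\item[(i)] $H^q(X,\Om_X^p(k))=0$ for $1\le q\le m$ and $k>(2m-2q+1)D$;
\item[(ii)] the restriction map $M^p_k\to H^0(X,\Om_X^p(k))$ is onto for
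$k>(2m+1)D$.
\end{enumerate}
\end{theorem}

We first construct annihilators.

\begin{lemma}\label{lem:ann}
For each $x\in X$ there is $h\in S_D$ with $h(x)\ne0$ such that, for all $k\ge1$,
\begin{enumerate}
\item[(i)] $h\cdot H^q(X,\Om_X^p(k))=0$ for $q>0$;
\item[(ii)] every element of $h\cdot H^0(X,\Om_X^p(k))$ is the restriction of a
form in $M^p_{k+D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the component through $x$, and take $c,\mu,\pi,y,F$ as in
Lemma~\ref{lem:proj}. Write
\[
\frac{F(T)-F(y)}{T-y}=\sum_{j=0}^{\mu-1}b_jT^j,\qquad b_j\in S_{\mu-1-j}.
\]
We claim that every local section $\omega$ of $\pi_*\Om_Z^p(k)$ satisfies
\begin{equation}\label{eq:lagrange}
F'(y)\,\omega=\sum_{j=0}^{\mu-1}y^j\,\pi^*\Tr(b_j\omega).
\end{equation}
It suffices to check this over small balls in $\proj^c$ on which $z_0\ne0$ and
$\pi$ is a trivial covering. Normalize $z_0=1$, and let $y_i$ and $\omega_i$ be
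the restrictions of $y$ and $\omega$ to the $i$-th sheet, viewed on the ball.
Then $F(T)=\prod_i(T-y_i)$, and hence
\[
\sum_jT^j\Tr(b_j\omega)=\sum_{i=1}^{\mu}\omega_i\prod_{l\ne i}(T-y_l).
\]
At $T=y_i$ the right side is $F'(y_i)\,\omega_i$. This proves
\eqref{eq:lagrange}.

Thus multiplication by $F'(y)$ factors as
\[
\pi_*\Om_Z^p(k)\longrightarrow\bigoplus_{j=0}^{\mu-1}\Om^p_{\proj^c}(k+\mu-1-j)
\longrightarrow\pi_*\Om_Z^p(k+\mu-1).
\]
All twists in the middle are positive. By~\eqref{eq:bott}, the middle sheaf has
no higher cohomology. As $\pi$ is finite, it follows that $F'(y)$ kills
$H^q(Z,\Om_Z^p(k))$ for $q>0$. If $\omega$ is a global section,
then~\eqref{eq:bott} shows that each $\Tr(b_j\omega)$ is a polynomial form in
$z_0,\ldots,z_c$ killed by the Euler contraction. Since the $z_i$ are linear, the
right side of~\eqref{eq:lagrange} is then the restriction to $Z$ of a form in
$M^p_{k+\mu-1}$.

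By Corollary~\ref{cor:eq}(i) there is $g\in S_{D-\mu+1}$ that vanishes on the
other components and not at $x$. The components of $X$ are disjoint, so its
cohomology is the direct sum of theirs, and $h=gF'(y)$ has both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Choose polynomials $h_1,\ldots,h_\nu$ as in Lemma~\ref{lem:ann} with no common
zero on $X$. Put $\mF=\Om_X^p$. Let $0\le q\le m$ and $k>(2m-2q+1)D$. By
descending induction, we may assume (i) for all larger values of $q$.

Let $\mE_j=\mF(k-jD)^{\binom{\nu}{j}}$ be the terms of the Koszul
complex~\eqref{eq:koszul}. For $j\ge1$ we have
\[
k-(j+1)D\ge k-2jD>\big(2m-2(q+j)+1\big)D.
\]
So $H^{q+j}(\mE_{j+1})=0$, by induction if $q+j\le m$ and for dimension reasons
otherwise. Put $\mK_j=\ker(\mE_j\to\mE_{j-1})$. The short exact sequences
\[
0\to\mK_1\to\mE_1\to\mE_0\to0,\qquad 0\to\mK_{j+1}\to\mE_{j+1}\to\mK_j\to0
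\]
give injections
\[
\coker\big(H^q(\mE_1)\to H^q(\mE_0)\big)\hookrightarrow H^{q+1}(\mK_1)
\hookrightarrow H^{q+2}(\mK_2)\hookrightarrow\cdots,
\]
and the groups on the right are eventually zero. Therefore
\[
H^q(X,\mF(k))=\sum_{i=1}^\nu h_i\cdot H^q(X,\mF(k-D)).
\]
Since $k-D\ge1$, Lemma~\ref{lem:ann} gives (i) when $q>0$ and (ii) when $q=0$.
\end{proof}

\begin{remark}
The regularity $\reg\mF$ is the infimum of all $k$ with $H^q(\mF(k-q))=0$ for
every $q>0$. For $m\ge1$, part (i) gives $\reg\Om_X^p\le(2m-1)D+2$.

This also recovers Scheiblechner's bound $\reg\Om_X^p\le p(em+1)D$ for $p\ge1$,
where $e\ge1$ is the codimension. Indeed, regularity can be checked on each
component, so let $X$ be irreducible of degree $D$. If $pe\ge2$, then
$(2m-1)D+2\le p(em+1)D$. If $p=e=1$, the conormal sequence of the hypersurface
$X$ gives $\reg\Om^1_X\le\max\{2D-2,D+1\}\le(m+1)D$. The bound
$\reg\Oh_X\le e(D-1)$, which~\cite{Sch} takes from~\cite{BEL}, is neither needed
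nor reproved here.
\end{remark}

\section{Truncating the \v Cech Complex}\label{se:patch}

Fix an integer $s>(2m+1)D$. For $0\le p,q\le n$ define
\[
A^{p,q}=\bigoplus_{|J|=q+1}\frac{M^p_{(s+p)(q+1)}}{X_J^{s+p}},\qquad
B^{p,q}=\bigoplus_{|J|=q+1}\frac{N^p_{(s+p)(q+1)}}{X_J^{s+p}},
\]
where a fraction denotes the space of rational forms with the indicated
numerators and denominator. With $t=s+p$, the map $\delta$ multiplies numerators
by $\pm X_j^t$, and
\[
\ud\Big(\frac{\alpha}{X_J^t}\Big)
=\frac{X_J\,\ud\alpha-t\,\ud X_J\wedge\alpha}{X_J^{t+1}}.
\]
Both operations preserve the vanishing of the numerator on $\hat X$. Hence
$B\subseteq A$ are double subcomplexes of the \v Cech-de Rham complex of
$\proj^n$. Restriction to $X$ gives a map of double complexes $A/B\to C$, where
$C$ is the \v Cech-de Rham complex of $X$ from \S\ref{ss:forms}.

\begin{proposition}\label{prop:patch}
This map induces an isomorphism $H^\bullet(\tot(A/B))\simeq\Hdr^\bullet(X)$.
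\end{proposition}

\begin{proof}
Both double complexes are bounded, so it suffices to show that the map is an
isomorphism on $\delta$-cohomology for each $p$. Put $\mF=\Om_X^p$ and $t=s+p$.
The Koszul complex of $X_0^t,\ldots,X_n^t$ is a resolution
\[
0\to\mF\to\bigoplus_{|J|=1}\mF(t)\to\bigoplus_{|J|=2}\mF(2t)\to\cdots .
\]
By Theorem~\ref{thm:reg}(i), its terms after $\mF$ have no higher cohomology. By
Theorem~\ref{thm:reg}(ii), their global sections form the complex
$A^{p,\bullet}/B^{p,\bullet}$.

Dividing the $J$-th summand by $X_J^t$ maps this resolution to the \v Cech
resolution of $\mF$ by sheaves~\cite[Lemma~III.4.2]{Har}, and this map extends
the identity of $\mF$. The \v Cech resolution is also acyclic, since the $U_J$
are affine, and its global sections form $C^{p,\bullet}$. A map of acyclic
resolutions that extends the identity induces an isomorphism on the cohomology
of global sections.
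\end{proof}

\begin{remark}
The proof also yields the groups $H^q(X,\Om_X^p)$. It works unchanged if the
coordinates are replaced by any linear forms with no common zero on $X$, such as
the $m+1$ forms used in~\cite{Sch}. The map $A/B\to C$ need not be injective, and
components of $X$ may lie in the hyperplanes.
\end{remark}

\section{Computing the Vanishing Ideal}\label{se:ideal}

Now let $X=\mZ(f_1,\ldots,f_r)$ be arbitrary, possibly singular.

\begin{proposition}\label{prop:ideal}
For $1\le k\le d^{\Oh(n)}$, computing a basis of $I_k$ is feasible.
\end{proposition}

We shall find finitely many points on which membership in $I_k$ can be tested.
Put $\tau=(nk+r)d^n+1$, and let $\mG$ be the list of the polynomials
\[
\ell_t=\sum_{i=0}^nt^iX_i,\qquad \varphi_t=\sum_{j=1}^rt^{j-1}f_j,
\qquad t=1,\ldots,\tau.
\]
At any point of $\proj^n$, at most $n$ of the $\ell_t$ vanish. At any point
outside $X$, fewer than $r$ of the $\varphi_t$ vanish.

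\begin{lemma}\label{lem:points}
For every $u\in S_k\setminus I_k$ there is a point $x\in X$ with $u(x)\ne0$ that
is an isolated common zero of $n$ members of $\mG$.
\end{lemma}

\begin{proof}
Let $X'$ be the union of the components of $X$ not contained in $\mZ(u)$, and let
$c=\dim X'$. Then $Y=X'\cap\mZ(u)$ has dimension less than $c$. Every linear
section of $Y$ has at most $kd^n$ components, so some $\ell_t$ vanishes on none of
them. Cutting $c$ times in this way, we obtain a linear space $L$ disjoint from
$Y$. The projective variety $L\cap X'$ is nonempty, and it is finite because it
misses $\mZ(u)$. In particular $\dim L=n-c$. Pick $x\in L\cap X'$. Since
$u(x)\ne0$, the sets $X$ and $X'$ agree near $x$, so $x$ is isolated in $L\cap X$.

We now cut $L$ with $n-c$ of the $\varphi_t$, all of which vanish at $x$. At each
stage the current zero set has at most $d^n$ components through $x$. As long as
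these have positive dimension, none lies in $X$, because $x$ is isolated in
$L\cap X$. So some $\varphi_t$ vanishes on none of them, and it lowers their
dimensions by one. After $n-c$ steps, $x$ is isolated.
\end{proof}

\begin{lemma}\label{lem:grid}
Let $g_1,\ldots,g_n\in\C[X_1,\ldots,X_n]$ have degree at most $d$, and put
$E=(n+1)d^n$. It is feasible to compute nonzero squarefree
$Q_1,\ldots,Q_n\in\C[T]$ of degree at most $E$ such that every isolated common
zero of the $g_i$ lies in the grid $\Gamma=\mZ(Q_1(X_1),\ldots,Q_n(X_n))$.
\end{lemma}

\begin{proof}
Fix $j$. Since
\[
\binom{dE+n}{n}\le d^n\binom{E+n}{n}<\binom{E+n+1}{n+1},
\]
there is a nonzero polynomial $P$ in $n+1$ variables, of degree at most $E$, with
$P(g_1,\ldots,g_n,X_j)=0$. We find it by solving a linear system of size
$d^{\Oh(n^2)}$. Write this relation as $\sum_\beta P_\beta(X_j)\,g^\beta=0$, and
choose $P_\gamma\ne0$ with $|\gamma|$ minimal.

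At an isolated zero $x$, the $g_i$ form a system of parameters of the local ring
of $\C^n$, and
\[
\sum_{|\beta|=|\gamma|}P_\beta(X_j)\,g^\beta\in(g_1,\ldots,g_n)^{|\gamma|+1}.
\]
Parameters are analytically independent: all coefficients of such a relation lie
in the maximal ideal~\cite[Proposition~11.20]{AM}. Hence $P_\gamma(x_j)=0$, and
we take $Q_j=P_\gamma/\gcd(P_\gamma,P_\gamma')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ideal}]
Apply Lemma~\ref{lem:grid} in parallel to every $n$-tuple from $\mG$,
dehomogenized in each of the $n+1$ coordinate charts. This gives
$(n+1)(2\tau)^n=d^{\Oh(n^2)}$ grids. By Lemma~\ref{lem:points}, a polynomial
$u\in S_k$ lies in $I_k$ iff it vanishes on $X\cap\Gamma$ for each of these grids
$\Gamma$.

Fix a grid and dehomogenize in its chart. Since the $Q_j$ are squarefree, the
quotient by $(Q_1(X_1),\ldots,Q_n(X_n))$ is the ring of all functions on
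$\Gamma$. Every ideal of this ring is radical. So $u$ vanishes on $X\cap\Gamma$
iff
\[
u=\sum_ia_if_i+\sum_jb_jQ_j(X_j)
\]
for some polynomials $a_i,b_j$. Reducing the $a_i$ modulo the $Q_j(X_j)$, we may
assume $\deg a_i\le nE$. Dividing $u-\sum_ia_if_i$ by the $Q_j(X_j)$, we may then
assume $\deg b_j\le k+d+nE$. Thus the polynomials $u$ in question form a subspace
of $S_k$ that is feasible to compute, and $I_k$ is the intersection of these
subspaces.
\end{proof}

\section{Testing Smoothness and Computing the Cohomology}\label{se:smooth}

Let $X$ be as in \S\ref{se:ideal}, and put $D=d^n\ge\deg X$. Note that $I\Lambda$
consists of the forms whose coefficients vanish on $X$. For $0\le e\le n$ define
\begin{align*}
V^e&=\operatorname{span}\{g\,\ud u_1\wedge\cdots\wedge\ud u_e\mid
g\in S_D,\ u_1,\ldots,u_e\in I_D\},\\
W^e&=\{\eta\in V^e\mid\eta\wedge\ud u\in I\Lambda\ \text{for all } u\in I_D\}.
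\end{align*}
At every $x\in\hat X$, the value of a form in $V^e$ lies in $\bigwedge^eC_x$.

\begin{lemma}\label{lem:W}
A point $x\in\hat X$ is a smooth point on a component of codimension $e$ iff
$\eta(x)\ne0$ for some $\eta\in W^e$.
\end{lemma}

\begin{proof}
Let $x$ be smooth, on a component $Z$ of codimension $e$. By
Corollary~\ref{cor:eq} there are $u_1,\ldots,u_e\in I_D$ with independent
differentials at $x$, and $g\in S_D$ that vanishes on the other components and
not at $x$. Then $\eta=g\,\ud u_1\wedge\cdots\wedge\ud u_e$ is nonzero at $x$. For
$u\in I_D$, the coefficients of $\eta\wedge\ud u$ vanish on $Z$ by~\eqref{eq:jac},
and on the other components because $g$ does. So $\eta\in W^e$.

Conversely, let $\eta\in W^e$ with $\eta(x)\ne0$. Then $\dim C_x\ge e$. Let $Z$ be
a component through $x$, and choose a smooth point $x'$ of $\hat X$ over $Z$ with
$\eta(x')\ne0$. By Corollary~\ref{cor:eq}(ii), the nonzero element
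$\eta(x')\in\bigwedge^eC_{x'}$ satisfies $\eta(x')\wedge C_{x'}=0$. This forces
$e=\dim C_{x'}=\codim Z$. So equality holds in~\eqref{eq:jac} at $x$, and $x$ is
smooth.
\end{proof}

\begin{corollary}\label{cor:W}
Let $\mathcal W$ be the union of bases of $W^0,\ldots,W^n$.
\begin{enumerate}
\item[(i)] $X$ is smooth iff $f_1,\ldots,f_r$ and the coefficients of the forms
in $\mathcal W$ have no common zero in $\proj^n$.
\item[(ii)] If $X$ is smooth, then
$N^p_k=\{\alpha\in M^p_k\mid\alpha\wedge\eta\in I\Lambda\ \text{for all }
\eta\in\mathcal W\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate from the lemma. For (ii), let $x\in\hat X$. By the lemma,
some $\eta\in\mathcal W$ is nonzero at $x$, and every such value $\eta(x)$ is the
wedge product of a basis of $C_x$. Since $C_x$ is the annihilator of $T_x\hat X$,
we have $\alpha(x)\wedge\eta(x)=0$ iff $\alpha(x)$ restricts to zero on
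$T_x\hat X$.
\end{proof}

We can now state the algorithm. Write $A^i$ and $B^i$ for the terms of $\tot A$
and $\tot B$, and $\partial=\ud+(-1)^p\delta$ for the total differential.

\medskip
\noindent{\bf Algorithm de Rham Cohomology}

\smallskip
\noindent{\tt input} $f_1,\ldots,f_r$, prepared as in \S\ref{ss:model}.
\begin{enumerate}
\item Set $D=d^n$ and $s=(2n+2)D$. Compute $I_k$ for
$1\le k\le(n+1)(s+n+D)$.
\item Compute bases of $V^0,\ldots,V^n$, and from them $\mathcal W$.
\item Test the condition of Corollary~\ref{cor:W}(i) with the Macaulay bound. If
it fails, {\tt output} ``not smooth'' and stop.
\item Compute the spaces $B^i\subseteq A^i$ by Corollary~\ref{cor:W}(ii), and the
matrices of $\partial$.
\item For each $i$, extend a basis of $B^i+\partial A^{i-1}$ to a basis of
$\{a\in A^i\mid\partial a\in B^{i+1}\}$, and {\tt output} the added vectors.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
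Correctness: Step~3 decides smoothness by Corollary~\ref{cor:W}(i). The vectors
from step~5 represent a basis of $H^i(\tot(A/B))$. Since $s>(2\dim X+1)D$,
Proposition~\ref{prop:patch} shows that their restrictions to $X$ are cocycles
representing a basis of $\Hdr^i(X)$. If $X$ is empty, then $A=B$ and the output
is empty, as it should be.

Analysis: Step~1 is feasible by Proposition~\ref{prop:ideal}. In step~2 we have
$V^0=S_D$, and $V^{e+1}$ is spanned by the products of a basis of $V^e$ with a
basis of $\ud I_D$. This takes $n$ rounds of linear algebra. The forms in $V^e$
have degree $(e+1)D$, and the numerators in $A$ have degree at most $(n+1)(s+n)$.
So the conditions defining $W^e$ and $N^p_k$ are linear conditions that involve
only the spaces $I_k$ from step~1. Step~3 is one rank computation in $S_k$ with
$k=(n+1)^2D$. Finally, $A$ has at most $(n+1)2^{n+1}$ summands, each of dimension
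$d^{\Oh(n^2)}$. Thus steps 2 to 5 consist of $\Oh(n)$ rounds of linear algebra in
dimension $d^{\Oh(n^2)}$, and they are feasible by \S\ref{ss:model}.
\end{proof}

\end{document}
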